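\documentclass[notitlepage,11pt]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\whp}{\textbf{whp}}

\title{A Short Proof of Expansion in Supercritical Percolation on High-dimensional Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a Cartesian product of many connected regular graphs of bounded order. Let $n$ and $d$ be its order and degree, and let $p=\frac{1+\epsilon}{d}$ for a small constant $\epsilon>0$. Diskin, Erde, Kang and Krivelevich showed that the giant component of $G_p$ typically has edge-expansion $\Omega\left(\frac{1}{d\ln d}\right)$, and gave finer bounds for connected sets and for sets of linear size.

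We give a short, self-contained proof of these results, which also removes the factor $\ln d$ from the edge-expansion. Typically, every connected set of size $k$, where $k$ ranges from a large multiple of $d$ to $\frac{3\epsilon n}{2}$, has $\Omega\left(\frac{k\ln(n/k)}{d}\right)$ boundary edges in $G_p$. The main idea is to keep track only of the vertices at which the percolated graph expands locally, since deleting $b$ edges can cut just $O(b)$ of these off from the large components.

It follows that the lazy random walk on the giant component typically mixes in time $O(d^2)$, and that the diameter is $O(d\ln d)$.
\end{abstract}

\section{Introduction}
\subsection{Background and motivation}
This paper concerns the way in which the isoperimetric properties of a high-dimensional graph pass to the giant component of a sparse random subgraph. For a set $S$ of vertices of a graph $G$, let $\partial_G(S)$ be the set of edges leaving $S$, and let $N_G(S)$ be the set of vertices outside $S$ with a neighbour in $S$. We say that $S$ is \emph{connected in} $G$ if $G[S]$ is connected. The model result is Harper's inequality \cite{H64}, by which $|\partial(S)|\ge |S|(d-\log_2|S|)$ in the hypercube $Q^d$.

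The hypercube is the simplest \emph{Cartesian product} $G=\square_{j=1}^tG^{(j)}$. The vertices of such a product are the tuples $(v_1,\dots,v_t)$ with $v_j\in V(G^{(j)})$. Two tuples are adjacent if they differ in a single coordinate $j$ and their entries there are adjacent in the \emph{base graph} $G^{(j)}$. We call $G$ a \emph{$C$-product} if every base graph has between $2$ and $C$ vertices. We always write $n=|V(G)|$, and $d$ for the degree of $G$ when the base graphs are regular.

The random subgraph $G_p$ keeps each edge of $G$ independently with probability $p$, and $L_1$ denotes its largest component. Ajtai, Koml\'os and Szemer\'edi \cite{AKS82} and Bollob\'as, Kohayakawa and \L{}uczak \cite{BKL92} described the phase transition of $Q^d_p$ at $p=\frac1d$. It was extended to products by Diskin, Erde, Kang and Krivelevich. We use the following part of their result only in Section \ref{s:consequences}.

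\begin{thm}[\cite{DEKK25}]\label{th:giant}
Fix $C\ge2$ and a small enough $\epsilon>0$. If $G$ is a $C$-product of connected regular graphs and $p=\frac{1+\epsilon}{d}$, then \whp\footnote{That is, with probability tending to $1$ as $t\to\infty$.} $|V(L_1)|=(1+o(1))yn$, where $y=2\epsilon-O(\epsilon^2)$ is the positive root of $1-y=e^{-(1+\epsilon)y}$.
\end{thm}

Erde, Kang and Krivelevich \cite{EKK23} proved that in the hypercube the expansion of $L_1$ is inverse polynomial in $d$. Diskin, Erde, Kang and Krivelevich \cite{DEKK24} then determined it up to a factor of $\ln d$ for all products as above. Their proof starts from the giant component of a slightly sparser graph, the `early giant', and imports its existence and two density lemmas from \cite{DEKK25}. It counts the poorly expanding subsets of the early giant by their boundaries, joins each of them to its complement through five successive matchings, and treats the rest of $L_1$ by three further lemmas.

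Three later papers are close to ours. Anastos, Diskin, Lichev and Zhukovskii \cite{ADLZ25} obtained the optimal edge-expansion $\Omega(1/d)$, mixing time $\Theta(d^2)$ and diameter $\Theta(d)$ in the hypercube, for every constant $pd>1$. They combine sprinkling with \emph{thinning}, the random deletion of edges. Their proof passes through a large deviation theorem for $|V(L_1)|$, and also draws on the expansion theorem of \cite{DEKK24}. Diskin, Kang, Krivelevich and Markbreit \cite{DKKM26} carried the early giant method to general expanding host graphs, obtaining vertex-expansion $\Omega\left(\frac1{d\ln d}\right)$ for large sets. Finally, Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven \cite{DLRSV26} used thinning, sprinkling and a counting algorithm to prove anchored isoperimetry for percolation on infinite transitive graphs, with constants depending on the degree.

Our aim is a proof of the theorems of \cite{DEKK24} which needs no early giant, no count of sets with small non-empty boundary, and no large deviation theorem for $|V(L_1)|$.

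\subsection{Main results}
The theorems are numbered so that each contains the theorem of \cite{DEKK24} with the same number. The first two are the isoperimetric inequalities of that paper. We include their short proofs so as to rely on nothing from it.

\begin{theorem}\label{th:iso1}
In a $C$-product $G$ of regular graphs, every non-empty $S\subseteq V(G)$ satisfies
\[|\partial_G(S)|\ge |S|\big(d-(C-1)\log_2|S|\big).\]
\end{theorem}

\begin{theorem}\label{th:iso2}
In a $C$-product $G$ of connected graphs, every non-empty $S\subseteq V(G)$ satisfies
\[|\partial_G(S)|\ge \frac{|S|}{C-1}\log_C\left(\frac{n}{|S|}\right).\]
\end{theorem}

In the remaining theorems, $C\ge2$ is fixed, $G$ is a $C$-product of connected regular graphs, $\epsilon>0$ is a constant which is small enough in terms of $C$, and $p=\frac{1+\epsilon}{d}$. All constants may depend on $C$ and $\epsilon$. Since we may assume $C\le1/\epsilon$, they can be taken to depend on $\epsilon$ alone. The next two theorems are the main ones.

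\begin{theorem}\label{th:expansion}
There is a constant $c>0$ such that \whp{} every $S\subseteq V(L_1)$ with $|S|\le\frac{3\epsilon n}{2}$ satisfies the following.
\begin{enumerate}[(a)]
\item $|\partial_{G_p}(S)|\ge \frac{c|S|}{d}$.
\item If $|S|\ge\epsilon^2n$, then $|N_{G_p}(S)|\ge\frac{c|S|}{d\ln d}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:connected}
There is a constant $c>0$ such that \whp{} every set $S$ which is connected in $G_p$ and has $|S|\ge \frac{9d\ln C}{\epsilon^2}$ satisfies the following.
\begin{enumerate}[(a)]
\item If $|S|\le n^{\epsilon^5}$, then $|N_{G_p}(S)|\ge c|S|$.
\item If $|S|\le\frac{3\epsilon n}{2}$, then $|\partial_{G_p}(S)|\ge\frac{c|S|\ln(n/|S|)}{d}$.
\end{enumerate}
\end{theorem}

In \cite{DEKK24}, Theorems \ref{th:expansion}(a) and \ref{th:connected}(b) have $d\ln d$ in the denominator. The subcube example in Section 1.2 of that paper shows that $d$ is best possible. Standard arguments turn these bounds into structural information.

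\begin{theorem}\label{th:expander}
There is a constant $c>0$ such that \whp{} $L_1$ has a subgraph $L$ on at least $\frac{3\epsilon n}{2}$ vertices in which $|N_L(S)|\ge\frac{c|S|}{d\ln d}$ whenever $|S|\le\frac12|V(L)|$.
\end{theorem}

\begin{theorem}\label{th:consequences}
\textbf{Whp},
\begin{enumerate}[(a)]
\item $L_1$ has diameter $O(d\ln d)$;
\item the lazy random walk on $L_1$ has mixing time $O(d^2)$;
\item $L_1$ contains a cycle of length $\Omega\left(\frac{n}{d\ln d}\right)$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) improve on \cite{DEKK24} by factors of $\ln d$ and $\ln^2d$. For the hypercube, they and Theorem \ref{th:expansion}(a) are known from \cite{ADLZ25}. We know of no earlier proof of the sharp bounds for general products.

Section \ref{s:outline} explains the argument and the origin of its ingredients. Sections \ref{s:prelim}--\ref{s:expansion} contain the complete proofs of Theorems \ref{th:iso1}--\ref{th:connected}. Theorems \ref{th:expander} and \ref{th:consequences} are deduced in Section \ref{s:consequences}, and Section \ref{s:discussion} lists two questions.

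\section{Outline of the proofs}\label{s:outline}
Theorems \ref{th:iso1} and \ref{th:iso2} follow from a single entropy inequality. This argument is that of Diskin and Samotij \cite{DS24}, who build on \cite[Section 4.4]{BLM13}. Theorem \ref{th:connected}(a) is a first-moment calculation, for which we follow \cite{DEKK24}. Theorem \ref{th:expansion} is a quick consequence of Theorem \ref{th:connected}. The difficulty lies in Theorem \ref{th:connected}(b).

Suppose that $S$ is a connected set of size $k$ whose boundary $F$ in $G_p$ is much smaller than $\sigma=k\ln(n/k)/d$. If $F$ were empty, we could argue as in \cite{AKS82}. Expose most of the edges, obtaining a graph $H$. Every vertex is close to many vertices in large components of $H$. Isoperimetry then shows that the remaining edges join the large components inside $S$ to those outside $S$ with probability $1-e^{-\Omega(\sigma)}$. There are so few large components that a union bound is affordable.

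Thinning reduces the general case to this one, because deleting $F$ changes probabilities by a factor of only $e^{O(|F|)}$. This device goes back at least to \cite{ACCFR83}. It was applied to the present problem in \cite{ADLZ25}; see also \cite{CHS26,DLRSV26}. The obstacle is that the large components must still be well spread \emph{after} $F$ is deleted. A single edge can carry a pendant tree with $\Theta(d)$ vertices, so the obvious bound on the damage is $d|F|$. This can exceed $k$.

Our way around this is to ignore the vertices which are easy to cut off. We call $v$ \emph{anchored} if every small connected set containing $v$ expands linearly in $H$. This is a finite version of the anchored expansion of Benjamini, Lyons and Schramm \cite{BLS99}. Directly from the definition, deleting $F$ separates only $O(|F|)$ anchored vertices from the large components. On the other hand, the first-moment calculation behind Theorem \ref{th:connected}(a) already shows that anchored vertices are plentiful.

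The same calculation shows that a constant proportion of $S$ stays in large components, a deterministic counterpart of the stability principle of \cite{ADLZ25}. For the sprinkling step, we replace the successive matchings of \cite{DEKK24} by a Laplace transform computation of the kind used for branching random walks.

\section{Preliminary lemmas}\label{s:prelim}
We use the Chernoff bounds $\PP(Z\le\EE Z/2)\le e^{-\EE Z/8}$ and $\PP(Z\ge x)\le(e\EE Z/x)^x$ for a binomial variable $Z$, and the following standard count.

\begin{lemma}[{\cite[Lemma 2]{BFM98}}]\label{l:trees}
Each vertex of a $d$-regular graph lies in at most $(ed)^{k-1}$ subtrees on $k$ vertices.
\end{lemma}

Let $G$ be a $d$-regular graph with vertex set $V$, and let $P$ be the matrix of the lazy random walk on $G$. Thus $P(v,v)=\frac12$, and $P(u,v)=\frac1{2d}$ for each edge $uv$. Writing $\langle f,g\rangle=\sum_vf(v)g(v)$, we measure how close two sets of vertices are by
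\[\mu(A,B)\coloneqq\langle\one_A,P^5\one_B\rangle.\]
Since $P$ is symmetric and stochastic, $\mu(A,B)\le|B|$.

\begin{lemma}\label{l:sprinkling}
Let $0<\delta\le1$, and let $R_1,\dots,R_5$ be independent copies of $G_{\delta/d}$. For disjoint $A,B\subseteq V$, the probability that $R_1\cup\dots\cup R_5$ has no $A$--$B$ path is at most $\exp\left(-(\delta/2)^5\mu(A,B)\right)$.
\end{lemma}
\begin{proof}
Let $A_0=A$ and $A_i=A_{i-1}\cup N_{R_i}(A_{i-1})$. Given $A_{i-1}$, the events $\{v\in A_i\}$ are independent, and each has probability at least $\delta\,(P\one_{A_{i-1}})(v)$. This is clear for $v\in A_{i-1}$. Any other $v$, with $j$ neighbours in $A_{i-1}$, is added with probability $1-(1-\delta/d)^j\ge\frac{\delta j}{2d}$. As $1-e^{-x}\ge x/2$ on $[0,1]$, every $g\colon V\to[0,1]$ therefore satisfies
\[
\EE\left[e^{-\langle\one_{A_i},g\rangle}\,\middle|\,A_{i-1}\right]
\le\prod_{v\in V}\left(1-\tfrac\delta2(P\one_{A_{i-1}})(v)\,g(v)\right)
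\le e^{-\langle\one_{A_{i-1}},\frac\delta2Pg\rangle}.
\]
The function $\frac\delta2Pg$ again takes values in $[0,1]$. Five applications, starting from $g=\one_B$, give
\[\PP(A_5\cap B=\varnothing)\le\EE e^{-|A_5\cap B|}\le\exp\left(-(\delta/2)^5\mu(A,B)\right).\qedhere\]
\end{proof}

\section{Isoperimetric inequalities}\label{s:iso}
\begin{proof}[Proof of Theorems \ref{th:iso1} and \ref{th:iso2}]
The \emph{$j$-line} through a vertex $x$ consists of the vertices which agree with $x$ outside coordinate $j$. It induces a copy of $G^{(j)}$, whose order we denote by $n_j$. For $x\in S$, let $k_j(x)$ be the number of vertices of $S$ on this line. Let $X=(X_1,\dots,X_t)$ be uniform on $S$, and write $\HH$ for entropy. Since conditioning does not increase entropy, the chain rule gives
\begin{equation}\label{e:han}
\sum_j\EE\log_2k_j(X)=\sum_j\HH\big(X_j\mid (X_i)_{i\ne j}\big)\le\sum_j\HH\big(X_j\mid(X_i)_{i<j}\big)=\log_2|S|.
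\end{equation}

A vertex $x\in S$ has at most $\sum_j(k_j(x)-1)\le(C-1)\sum_j\log_2k_j(x)$ neighbours in $S$. Averaging over $x$ and using \eqref{e:han} proves Theorem \ref{th:iso1}.

Now suppose that the base graphs are connected. A line which meets both $S$ and its complement contains an edge of $\partial_G(S)$. Share this edge equally among the at most $C-1$ vertices of $S$ on the line. Then $x\in S$ receives in total at least
\[\frac{|\{j:k_j(x)<n_j\}|}{C-1}\ge\frac1{C-1}\sum_j\log_C\frac{n_j}{k_j(x)}.\]
Averaging over $x$ and using \eqref{e:han} and $\prod_jn_j=n$ proves Theorem \ref{th:iso2}.
\end{proof}

\section{Expansion}\label{s:expansion}
From now on $G$, $\epsilon$ and $p$ are as in Theorem \ref{th:expansion}, $V=V(G)$, and $d$ is large. Note that $t\le d\le Ct$, and so $2^{d/C}\le n\le C^d$. Set
\[\delta=\epsilon^4,\qquad m=d^3,\qquad k_0=\left\lceil\frac{9d\ln C}{\epsilon^2}\right\rceil,\qquad r=\left\lfloor\frac{\delta d}{C}\right\rfloor,\qquad p_0=p-\frac{6\delta}{d}.\]
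A component is \emph{large} if it has more than $m$ vertices, and \emph{small} otherwise. Fixing the first $r$ coordinates splits $V$ into at least $2^r$ \emph{fibres} of equal size. The edges inside fibres form a regular spanning subgraph $G'$ of degree $d'\ge(1-\delta)d$.

Let $H$ be a copy of $G'_{p_0}$ and let $R_1,\dots,R_5$ be copies of $G_{\delta/d}$, all six independent. Their union contains each edge of $G$ independently, with probability at most $p-\delta/d$. Add each missing edge independently with the probability needed to obtain a copy $\Gamma$ of $G_p$, and call the added edges \emph{spare}. The \emph{state} of an edge records which of $H,R_1,\dots,R_5$ contain it. Given $\Gamma$, the states of distinct edges are independent, and each edge of $\Gamma$ is spare with probability at least $\frac{\delta/d}{p}\ge\frac\delta2$.

\subsection{Expansion of small sets and anchored vertices}
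Call a non-empty set $U$ \emph{poor} if it is connected in $\Gamma$ and $\partial_H(U)$ contains no matching with at least $\delta|U|$ edges.

\begin{lemma}\label{l:poor}
For $v\in V$ and $k\le n^{\epsilon^5}$, the probability that $v$ lies in a poor set of size $k$ is at most $e^{-\epsilon^2k/3}$. Consequently, \whp
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item no set $U$ with $k_0\le|U|\le n^{\epsilon^5}$ is poor.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $U$ of size $k$. By Theorem \ref{th:iso1}, the average degree of $G[U]$ is at most $(C-1)\epsilon^5\log_2n\le\delta d$, so $|\partial_{G'}(U)|\ge(1-2\delta)dk$. If $\partial_H(U)$ has a maximal matching of size $j<\delta k$, then the edges of $\partial_{G'}(U)$ which avoid its vertices are all absent from $H$. There are at least $(1-4\delta)dk$ such edges. Hence the probability that $\partial_H(U)$ has such a matching is at most
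\[
\sum_{j<\delta k}\frac{(dkp)^j}{j!}(1-p_0)^{(1-4\delta)dk}\le\left(\frac{e^2}{\delta}\right)^{\delta k}e^{-(1+\epsilon-11\delta)k},
\]
where we used $(dkp)^j\le\delta^{-\delta k}(2\delta k)^j$. This event is independent of the edges inside $U$. By Lemma \ref{l:trees}, the expected number of $k$-vertex trees in $\Gamma$ containing $v$ is at most $(e(1+\epsilon))^k$. The product of the two bounds is $\exp\left(k\left(\ln(1+\epsilon)-\epsilon+O(\epsilon^3)\right)\right)\le e^{-\epsilon^2k/3}$. Finally, $n\sum_{k\ge k_0}e^{-\epsilon^2k/3}=O(nC^{-3d})=o(1)$.
\end{proof}

Call $v$ \emph{anchored} if $|\partial_H(U)|\ge\delta|U|$ for every set $U\ni v$ which is connected in $H$ and has at most $m$ vertices. Let $W$ be the set of anchored vertices. Whether $v\in W$ depends only on the edges of $H$ in the fibre of $v$.

\begin{lemma}\label{l:anchored}
There is a constant $0<\beta\le\frac14$ such that \whp
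\begin{enumerate}[label=\textup{(P\arabic*)},start=2]
\item $|W|\ge1.7\epsilon n$;
\item $(P^2\one_W)(v)\ge2\beta$ for every $v\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex $v$ is anchored if its component in $H$ has more than $1/\delta$ vertices and it lies in no poor set of size in $(1/\delta,m]$. Indeed, the first condition gives $|\partial_H(U)|\ge1\ge\delta|U|$ for the sets $U\ni v$ of size at most $1/\delta$, and the second deals with the others.

Until more than $1/\delta$ vertices are found, the exploration of the component of $v$ dominates a branching process with offspring distribution $\mathrm{Bin}(d'-\lceil1/\delta\rceil,p_0)$. This distribution has mean $1+\epsilon-O(\epsilon^4)$, so the process survives with probability $2\epsilon-O(\epsilon^2)$. By Lemma \ref{l:poor}, the second condition fails with probability at most $\sum_{k>1/\delta}e^{-\epsilon^2k/3}\le\epsilon^2$. Thus $\PP(v\in W)\ge1.8\epsilon$. The fibres contribute independently to $|W|$, so its variance is at most $n^2/2^r$, and (P2) follows from Chebyshev's inequality.

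For (P3), fix $v$. For each pair $i<j\le r$, obtain a vertex $u_{ij}$ by moving the $i$-th and $j$-th coordinates of $v$ to adjacent values. These $\binom r2$ vertices lie in distinct fibres. By the Chernoff bound, at least $0.9\epsilon\binom r2$ of them are anchored, except with probability $e^{-\Omega(d^2)}=o(1/n)$. Since $P^2(v,u_{ij})\ge\frac1{2d^2}$ and $r=\Omega(d)$, a union bound over $v$ gives (P3).
\end{proof}

\subsection{Deleting the boundary of a connected set}
This subsection is deterministic. Assume (P1)--(P3), and let $S$ be connected in $\Gamma$ and of size $k$, where $n^{\epsilon^5}<k\le\frac{3\epsilon n}2$. Put
\[F=\partial_\Gamma(S),\qquad\sigma_k=\frac{k\ln(n/k)}{d},\]
and note that $k/d\le\sigma_k\le k\ln C$. Every component of $H-F$ lies either inside $S$ or outside $S$. Let $A$ and $B$ be the unions of the large components of these two kinds, respectively. Let $D=W\setminus(A\cup B)$ be the set of anchored vertices which were cut off.

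\begin{lemma}\label{l:damage}
We have $|D|\le2|F|/\delta$ and $|A|\ge\delta k-|F|$.
\end{lemma}
\begin{proof}
Each vertex of $D$ lies in a small component $U$ of $H-F$. As $U$ contains an anchored vertex, $\delta|U|\le|\partial_H(U)|$. Moreover $\partial_H(U)\subseteq F$, and each edge of $F$ meets at most two components. Summing over $U$ gives the first bound.

For the second, partition $S$ into \emph{atoms}: the single vertices of $A$, and the small components of $H-F$ inside $S$. A \emph{piece} is a union of atoms which is connected in $\Gamma$. Every piece of size at least $m$, such as $S$, contains a piece of size in $[m,2m]$, which we find by adding adjacent atoms one at a time. Choose a maximal family of disjoint pieces with sizes in $[m,2m]$. The components of what remains of $\Gamma[S]$ are pieces, so each has fewer than $m$ vertices. Merge each of them into a chosen piece adjacent to it in $\Gamma$. This partitions $S$ into pieces $U$ with
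\[k_0\le m\le|U|\le2m+2m^2d\le n^{\epsilon^5}.\]
By (P1), each such $U$ contains at least $\delta|U|$ vertices $x$ incident to an edge of $\partial_H(U)$. If $x\notin A$, then this edge leaves the component of $x$ in $H-F$, and so belongs to $F$. Each edge of $F$ has just one end in $S$. Hence $\delta k\le|A|+|F|$.
\end{proof}

\begin{lemma}\label{l:close}
There is a constant $\gamma>0$ such that $|F|\le\gamma\sigma_k$ implies $\mu(A,B)\ge\gamma\sigma_k$.
\end{lemma}
\begin{proof}
Let $\kappa=\frac{\beta^2\delta}{4(C-1)\ln C}$ and $\gamma=\kappa\delta/4$. Then $|F|\le\delta k/2$, so $|A|\ge\delta k/2$ by Lemma \ref{l:damage}. Let $B'=B\cup D$. This set is disjoint from $A$ and contains $W\setminus A$, so $|B'|\ge0.2\epsilon n\ge\delta k/2$ by (P2). Define
\[Y=\{v\in V\setminus B':(P^2\one_A)(v)\ge\beta\}.\]
Since $P^2(v,v)\ge\frac14\ge\beta$, we have $A\subseteq Y$, and $P^2\one_{B'}\ge\beta$ on $B'$. By (P3), also $P^2\one_{B'}\ge\beta$ on the rest of $V\setminus Y$. Therefore
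\[
\mu(A,B')=\sum_{u,v}(P^2\one_A)(u)\,P(u,v)\,(P^2\one_{B'})(v)\ge\frac{\beta^2}{2d}|\partial_G(Y)|.
\]
The smaller of $Y$ and $V\setminus Y$ has size $x\in[\delta k/2,n/2]$. The concave function $x\ln(n/x)$ is at least $\frac{\delta k}2\ln(n/k)$ at both ends of this interval, and hence throughout it. Theorem \ref{th:iso2} now gives $\mu(A,B')\ge\kappa\sigma_k$. By Lemma \ref{l:damage},
\[\mu(A,B)\ge\mu(A,B')-|D|\ge\kappa\sigma_k-2\gamma\sigma_k/\delta=\kappa\sigma_k/2\ge\gamma\sigma_k.\qedhere\]
\end{proof}

\subsection{Proof of Theorems \ref{th:connected} and \ref{th:expansion}}
\begin{proof}[Proof of Theorem \ref{th:connected}]
Let $\mathcal T$ be the event that (P1)--(P3) hold, so that $\PP(\mathcal T)=1-o(1)$. Property (P1) gives part (a). Since $\ln n\le d\ln C$, it also gives part (b) for $|S|\le n^{\epsilon^5}$. So fix $k$ with $n^{\epsilon^5}<k\le\frac{3\epsilon n}2$.

\emph{Sprinkling.} Let $\omega=(H,R_1,\dots,R_5)$. Write $\omega\in\mathcal E_k$ if the large components of $H$ can be divided into two classes, with unions $A$ and $B$, such that
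\[|A|\le k,\qquad\mu(A,B)\ge\gamma\sigma_k,\qquad\text{and }R_1\cup\dots\cup R_5\text{ has no $A$--$B$ path}.\]
Given $H$, there are at most $(n+1)^{k/m}=e^{O(k/d^2)}=e^{o(\sigma_k)}$ divisions with $|A|\le k$. By Lemma \ref{l:sprinkling} and a union bound, there is a constant $c_1>0$, independent of $k$, with
\begin{equation}\label{e:sprinkle}
\PP(\omega\in\mathcal E_k)\le e^{-2c_1\sigma_k}.
\end{equation}

\emph{Thinning.} Let $c=\min\{\gamma,c_1/\ln(2/\delta)\}$. Let $\mathcal B_k$ be the event that some set $S$ of size $k$ is connected in $\Gamma$ and has $|\partial_\Gamma(S)|<c\sigma_k$. Condition on a graph $\Gamma$ for which $\mathcal B_k$ holds. Choose such an $S$ as a function of $\Gamma$ alone, and let $F=\partial_\Gamma(S)$. Let $\omega-F$ be obtained by deleting $F$ from all six graphs in $\omega$.

If $\mathcal T$ holds, then $\omega-F\in\mathcal E_k$. Indeed, the sets $A\subseteq S$ and $B\subseteq V\setminus S$ of Lemma \ref{l:close} satisfy $\mu(A,B)\ge\gamma\sigma_k$, and every path between them in $\Gamma$ uses an edge of $F$. Now $\omega-F$ depends only on the states of the edges outside $F$. It is therefore independent of the event that all edges of $F$ are spare, and on this event $\omega=\omega-F$. Hence
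\[
\PP(\omega\in\mathcal E_k\mid\Gamma)\ge(\delta/2)^{|F|}\,\PP(\omega-F\in\mathcal E_k\mid\Gamma)\ge e^{-c_1\sigma_k}\,\PP(\mathcal T\mid\Gamma).
\]
Averaging over $\Gamma$ and using \eqref{e:sprinkle}, we obtain
\[\PP(\mathcal B_k\cap\mathcal T)\le e^{-c_1\sigma_k}\le\exp\left(-c_1n^{\epsilon^5}/d\right)=o(1/n).\]
A union bound over $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:expansion}]
An anchored vertex lies in a large component of $H$, so \whp{} $|V(L_1)|>m\ge k_0$. As $L_1$ has empty boundary, Theorem \ref{th:connected}(b) forces $|V(L_1)|>\frac{3\epsilon n}2$.

Let $S\subseteq V(L_1)$ with $|S|\le\frac{3\epsilon n}2$, and let $K$ be a component of $\Gamma[S]$. Then $|\partial_\Gamma(K)|\ge1$, since $K$ is a proper subset of $V(L_1)$. If $|K|\ge k_0$, then also $|\partial_\Gamma(K)|\ge c|K|/d$ by Theorem \ref{th:connected}(b). As $k_0=O(d)$, we have $|\partial_\Gamma(K)|=\Omega(|K|/d)$ in both cases. Summing over $K$ proves (a).

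The expected sum of those degrees in $\Gamma$ which exceed $\ln d$ is at most $nd(2e/\ln d)^{\ln d}=o(n/d^2)$. So \whp{} this sum is at most $n/d^2$, and then $|\partial_\Gamma(S)|\le|N_\Gamma(S)|\ln d+n/d^2$ for every $S$. For $|S|\ge\epsilon^2n$, part (b) now follows from (a).
\end{proof}

\section{Consequences of expansion in the giant component}\label{s:consequences}
The deductions in this section follow those in \cite{DEKK24}, with the sharper bounds as input. By Theorem \ref{th:giant}, we may assume that $1.9\epsilon n\le|V(L_1)|\le2.1\epsilon n$. Boundaries and neighbourhoods are taken in $L_1$ unless indicated otherwise.

\begin{proof}[Proof of Theorem \ref{th:expander}]
We use an argument from \cite{K19}. Let $\theta=\frac{c}{d\ln d}$, with $c$ as in Theorem \ref{th:expansion}. Let $M\subseteq V(L_1)$ be a largest set with $|M|\le\frac{3\epsilon n}2$ and $|N(M)|<\theta|M|$, or let $M=\varnothing$ if there is none. By Theorem \ref{th:expansion}(b), $|M|<\epsilon^2n$, so $L=L_1-M$ has at least $\frac{3\epsilon n}2$ vertices. Suppose that $S\subseteq V(L)$ has $|S|\le\frac12|V(L)|$ and $|N_L(S)|<\theta|S|$. Then $M\cup S$ contradicts the choice of $M$.
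\end{proof}

Write $\vol(S)$ for the sum of the degrees of the vertices of $S$, and let $\pi(S)=\vol(S)/\vol(L_1)$. We need two known results.

\begin{thm}[\cite{K19a}]\label{th:cycle}
Let $a\ge1$ and $b\ge2$ be integers. If a graph has more than $a$ vertices, and $|N(S)|\ge b$ whenever $a/2\le|S|\le a$, then it has a cycle of length greater than $b$.
\end{thm}

\begin{thm}[\cite{FR07}]\label{th:FR}
In a connected graph $L$, let $\phi_j$ be the minimum of $|\partial(S)|/\vol(S)$ over the connected sets with $2^{-j-1}\le\vol(S)/\vol(L)\le2^{-j}$, and let $\phi_j=1$ if there are none. The mixing time of the lazy random walk on $L$ is at most an absolute constant times $\sum_{j=1}^{\lceil\log_2\vol(L)\rceil}\phi_j^{-2}$.
\end{thm}

\begin{lemma}\label{l:conductance}
There is a constant $c>0$ such that \whp{} the following holds for all $j\ge1$. Every connected $S\subseteq V(L_1)$ with $\vol(S)>20k_0$ and $\pi(S)\le2^{-j}$ has $|\partial(S)|\ge cj\vol(S)/d$.
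\end{lemma}
\begin{proof}
A connected set of size $k$ and volume greater than $20k$ has a spanning tree and $9k$ further incident edges. By Lemma \ref{l:trees}, the expected number of such configurations is at most $n(edp)^{k}\binom{dk}{9k}p^{9k}\le ne^{-2k}$. So \whp{} there are none with $k\ge k_0$. Smaller connected subsets of $L_1$ extend to connected sets of size $k_0$. Hence every connected $K\subseteq V(L_1)$ satisfies
\begin{equation}\label{e:volume}
|K|\le\vol(K)\le20\max\{|K|,k_0\}.
\end{equation}
In particular, $\vol(L_1)\le42\epsilon n\le n$. The set $S$ thus has $|S|>k_0$, $\vol(S)\le20|S|$ and $n/|S|\ge2^j$. If $|S|\le\frac{3\epsilon n}2$, the claim follows from Theorem \ref{th:connected}(b).

Otherwise $\pi(S)>\frac1{28}$, so $j\le4$. Each component $K$ of $L_1-S$ has at most $0.6\epsilon n$ vertices, so $|\partial(K)|\ge\max\{1,\Omega(|K|/d)\}$ by Theorem \ref{th:expansion}(a). By \eqref{e:volume}, this is $\Omega(\vol(K)/d)$. We sum over $K$ and use that $V(L_1)\setminus S$ has volume at least $\vol(S)$.
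\end{proof}

\begin{proof}[Proof of Theorem \ref{th:consequences}]
(a) Increasing the radius of a ball $S$ in $L_1$ by one increases its volume by at least $|\partial(S)|$. After $O(d)$ steps the volume exceeds $20k_0$. From then on, by Lemma \ref{l:conductance}, $\pi(S)$ stays in $(2^{-j-1},2^{-j}]$ for only $O(1+d/j)$ steps, for each $1\le j\le\log_2n=O(d)$. So every ball of a suitable radius $O(d\ln d)$ has $\pi(S)>\frac12$, and any two such balls meet.

(b) The sum in Theorem \ref{th:FR} has $O(d)$ terms, so the terms with $\phi_j=1$ contribute $O(d)$. Among the others, if $2^{-j-1}\vol(L_1)>20k_0$, then $\phi_j^{-2}=O(d^2/j^2)$ by Lemma \ref{l:conductance}. For the remaining $j$, connectedness gives $\phi_j^{-1}\le2^{-j}\vol(L_1)\le40k_0$, so these terms are bounded by a geometric series with sum $O(d^2)$.

(c) Apply Theorem \ref{th:cycle} with $a=\lfloor3\epsilon n/2\rfloor$, using Theorem \ref{th:expansion}(b).
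\end{proof}

\section{Discussion and open questions}\label{s:discussion}
Beyond the two isoperimetric inequalities, the product structure served only to provide the independent fibres in Lemma \ref{l:anchored}. The method may therefore be useful for other host graphs, such as those studied in \cite{DKKM26}.

Two logarithmic factors remain. The first arises when we pass from edges to vertices in Theorem \ref{th:expansion}(b), since our thinning step pays for each boundary edge separately.

\begin{question}
Does Theorem \ref{th:expansion}(b) hold with $d$ in place of $d\ln d$?
\end{question}

The second comes from the harmonic sum in the proof of Theorem \ref{th:consequences}(a). For the hypercube it is removed in \cite{ADLZ25}, by a separate construction of short paths.

\begin{question}
Is the diameter of $L_1$ \whp{} $O(d)$ for every $C$-product of connected regular graphs?
\end{question}

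\end{document}
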